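\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trd}{\operatorname{Trd}}
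\newcommand{\vol}{\operatorname{vol}}

\title[Arnold's hypothesis on closed hyperbolic manifolds]{Failure of Arnold's transversality hypothesis on closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong Arnold hypothesis asserts that a multiple eigenvalue of the Laplacian splits under perturbations of the metric as freely as a multiple eigenvalue of a symmetric matrix. We show that negative curvature does not imply it. It fails, with arbitrarily large corank, on finite covers of every closed arithmetic hyperbolic manifold of dimension $4$ or $6$. It also fails at the first positive eigenvalue on finite covers of every closed quaternionic hyperbolic manifold of dimension at least $8$. The proof produces eigenfunctions $u_i$ with a common eigenvalue such that $\sum\pm u_i(x)u_i(y)$ is non-zero and vanishes to any prescribed order along the diagonal. These eigenfunctions are also shown to be differentially algebraic.
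\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $(M,\bg)$ be a closed connected Riemannian manifold and $\Delta$ its non-positive Laplacian. For an eigenvalue $\lambda>0$, let
$$
E_\lambda(M)=\{u\in C^\infty(M,\R)\mid \Delta u=-\lambda u\}.
$$
If $\bg$ is replaced by $\bg+th$ for a symmetric $2$-tensor $h$, then the splitting of $\lambda$ is governed to first order in $t$ by the symmetric bilinear form
\begin{equation}\label{variation}
B_h(u,v)=\int_M\Bigl\{-h(\nabla u,\nabla v)+\tfrac12(\tr_{\bg}h)\bigl(\langle\nabla u,\nabla v\rangle-\lambda uv\bigr)\Bigr\}\,d\vol
\end{equation}
on $E_\lambda(M)$. The eigenvalue $\lambda$ satisfies the \emph{strong Arnold hypothesis} if every symmetric bilinear form on $E_\lambda(M)$ equals $B_h$ for some $h$. We call the codimension of the image of $h\mapsto B_h$ the \emph{corank} of $\lambda$. If the corank is zero and $m=\dim E_\lambda(M)$, then the nearby metrics for which $\lambda$ does not split form a submanifold of codimension $m(m+1)/2-1$.

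The hypothesis goes back to Arnold \cite{Arnold}. Transversality of this kind underlies Colin de Verdi\`ere's construction of metrics with prescribed low eigenvalues \cite{CdV87}. Colin de Verdi\`ere \cite{CdV88} found that the hypothesis can fail, for instance on flat tori, and Besson put the obstruction in the following form (see also \cite[Theorem 1.1]{GK}).

\begin{thm}[Besson \cite{Besson}]\label{thmBesson}
The strong Arnold hypothesis fails for $\lambda$ if and only if there are mutually orthogonal non-zero $u_1,\dots,u_l\in E_\lambda(M)$, with $l\geq 1$, and signs $\epsilon_i\in\{\pm1\}$ such that
\begin{equation}\label{Besson}
\sum_{i}\epsilon_i\,u_i^2=0,\qquad \sum_i\epsilon_i\,du_i\otimes du_i=0 .
\end{equation}
\end{thm}

The system \eqref{Besson} is heavily overdetermined. Its first equation alone says that the sum of triple products $\sum_i\epsilon_i\int_M\phi\,u_i^2$ vanishes for every eigenfunction $\phi$. Greilhuber and Kepplinger \cite{GK} proved that the metrics admitting a solution form a set of infinite codimension, and that there is no solution when $m\leq 6$. More recently, F\"urst, Hekkelman and Leimbach \cite{FHL} proved that for a generic metric all monomials in the eigenfunctions are linearly independent.

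These results do not decide the hypothesis for an eigenvalue of high multiplicity of a given metric. The counterexamples known to us, such as flat tori, have continuous symmetries. A closed manifold of negative curvature has no Killing fields and has an ergodic geodesic flow, which leads to the following question.

\smallskip
\emph{Does the strong Arnold hypothesis hold on closed manifolds of negative curvature, or at least on closed hyperbolic manifolds?}
\smallskip

To our knowledge this has not been settled before. We answer it in the negative. Throughout the article, $X$ is one of the following symmetric spaces and $\lambda_X$ is the number written below it.
$$
\begin{array}{c|ccc}
X&\bH^4_\R&\bH^6_\R&\bH^k_\HH\ \ (k\geq2)\\ \hline
\lambda_X&2&6&8k
\end{array}
$$
The real hyperbolic spaces have curvature $-1$. The quaternionic hyperbolic space has real dimension $4k$ and curvature in $[-4,-1]$.

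\begin{thm}\label{thmArnold}
Let $M_0$ be a closed arithmetic manifold with universal cover $X$, and let $N\in\N$. Then $M_0$ has a finite cover $M$ on which $\lambda_X$ is an eigenvalue of corank at least $N$. In particular, the strong Arnold hypothesis fails on $M$. If $X=\bH^k_\HH$, then $\lambda_X$ is the first positive eigenvalue of $M$.
\end{thm}

For each $X$ there are infinitely many commensurability classes of such manifolds $M_0$. In the quaternionic case arithmeticity is automatic (\cite{Corlette}, \cite{GS}), so the theorem applies to every closed quotient. We make no claim about non-arithmetic manifolds, or about real hyperbolic manifolds of dimension other than $4$ and $6$.

\subsection{Description of main results}
\subsubsection{Quadratic relations}
Let $M$ be a closed quotient of $X$ and put $E=E_{\lambda_X}(M)$. We identify $\Sym^2E$ with the space of kernels
$$
A(x,y)=\sum_{i,j}a_{ij}\,u_i(x)u_j(y),\qquad u_i\in E,\quad a_{ij}=a_{ji}\in\R .
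$$
For an integer $r\geq0$, let $\cR_r(M)$ be the subspace of those $A$ all of whose derivatives of order at most $r$ vanish on the diagonal of $M\times M$. A non-zero element of $\cR_2(M)$ gives a solution of \eqref{Besson}. We shall obtain relations of every order.

\begin{thm}\label{thmRelation}
Let $M_0$ be a closed arithmetic manifold with universal cover $X$. For any $r\geq0$ and $N\in\N$, there is a finite cover $M$ of $M_0$ such that $\dim\cR_r(M)\geq N$.
\end{thm}

Thus transversality is not restored by allowing, besides changes of the metric, all self-adjoint differential operators of order at most $r$ as perturbations.

\subsubsection{Differential algebraicity}
Fix $M_0$ as above. The eigenfunctions in our relations belong to an infinite-dimensional real vector space $\cT$ of functions on $X$, defined in \S\ref{sect:theta}. Each element of $\cT$ lies in $E_{\lambda_X}(M)$ for some finite cover $M$ of $M_0$. The next result should be compared with the generic independence theorem of \cite{FHL}.

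\begin{thm}\label{thmAlgebraic}
The $\C$-algebra $\cA$ generated by the functions $Y_1\cdots Y_ju$, where $u\in\cT$, $j\geq0$ and the $Y_i$ are Killing fields of $X$, has finite transcendence degree $\tau$. In particular, any $\tau+1$ elements of $\cT$ are algebraically dependent, and the restriction of any $u\in\cT$ to any geodesic satisfies a non-trivial algebraic differential equation of order at most $\tau$.
\end{thm}

\subsubsection{Earlier work used in the proofs}
The elements of $\cT$ come from theta series. The construction of automorphic forms on compact quotients by restricting the Weil representation is due to Kazhdan \cite{Kazhdan}; see also \cite[Chapter VIII]{BW} and \cite{Li}. Theta constants are pulled back to orthogonal groups by means of Clifford algebras in \cite{FH}. The occurrence of exceptional eigenvalues such as $\lambda_X$ is known (cf.\ \cite{BLS}).

Rational orthogonal substitutions are the classical source of Riemann's theta relations (\cite[Chapter II, \S6]{Mumford}). Our contribution is to combine these ideas. On the spaces $X$, theta constants of weight $1/2$ are scalar eigenfunctions of the Laplacian with a single eigenvalue, and a finite difference of rational rotations gives a relation of any order which stays non-trivial after restriction to $X$.

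\subsection{Organization}
In \S\ref{sect:symp} we embed the arithmetic group in a rational symplectic group. In \S\ref{sect:theta} we show that the resulting theta series are eigenfunctions, and in \S\ref{sect:rel} we prove Theorem~\ref{thmRelation}. Theorem~\ref{thmAlgebraic} is proved in \S\ref{sect:alg}, and Theorem~\ref{thmArnold} in \S\ref{sect:Arnold}.

\section{Proof of Theorem~\ref{thmRelation}}

Write $X=G/K$, where $G$ is $\Sp(1,1)$, $\Spin(6,1)$ or $\Sp(k,1)$ according as $X$ is $\bH^4_\R$, $\bH^6_\R$ or $\bH^k_\HH$. The maximal compact subgroup $K$ is $\Sp(1)\times\Sp(1)$, $\Spin(6)$ or $\Sp(k)\times\Sp(1)$, respectively. It is connected, simply connected and semisimple. Hence $G$ is connected and simply connected. Let $\{a_t\}\subset G$ be a one-parameter group of transvections along a unit speed geodesic through the base point, so that $G=K\{a_t\}K$.

Since $M_0$ is arithmetic, there are a totally real number field $F$ and a simply connected, absolutely almost simple $F$-group $\bG$ with
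$$
\bG(F\otimes_\Q\R)=G\times U,\qquad U\ \text{compact},
$$
such that $\pi_1(M_0)$ is commensurable, in the isometry group of $X$, with the image of an arithmetic subgroup of $\bG(F)$. The group $U$ is also connected, simply connected and semisimple. We denote by $v_0$ the real place of $F$ corresponding to $G$.

\subsection{A rational symplectic representation}\label{sect:symp}
Set
$$
(\mu,p)=\begin{cases}(1/2,\ 2n-4)&(X=\bH^n_\R,\ n=4,6),\\ (1,\ 4)&(X=\bH^k_\HH).\end{cases}
$$

\begin{lem}\label{lemSymp}
There is a representation of $\operatorname{Res}_{F/\Q}\bG$ on a symplectic $\Q$-vector space $W$, preserving the form, such that the eigenvalues of $(a_t,1)$ on $W\otimes_\Q\R$ other than $1$ are $e^{\mu t}$ and $e^{-\mu t}$, each with multiplicity $p$, for $t\neq0$.
\end{lem}
\begin{proof}
We use the classification of the groups of type $B$ and $C$ (\cite[\S26]{KMRT}). A quaternion algebra is always given its standard involution, and $\Trd$ denotes its reduced trace.

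(i) Suppose $G=\Sp(k,1)$ with $k\geq1$. Then $\bG$ is the unitary group of a non-degenerate hermitian form $H$ on $V=D^{k+1}$, where $D$ is a totally definite quaternion algebra over $F$. Fix $\iota\in D^\times$ with $\bar\iota=-\iota$. The $\Q$-bilinear form
$$
\langle v,w\rangle=\tr_{F/\Q}\Trd\bigl(\iota H(v,w)\bigr)
$$
is non-degenerate and invariant. It is alternating because $\Trd(\iota\bar x)=\Trd(x\bar\iota)=-\Trd(\iota x)$ for $x\in D$. Let $W$ be $V$ regarded as a $\Q$-vector space.

The group $G$ acts only on the summand $V\otimes_{F,v_0}\R=\HH^{k+1}$ of $W\otimes_\Q\R$. The matrix
$$
\left[\begin{smallmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{smallmatrix}\right]\oplus 1_{k-1}
$$
has the eigenvalues $e^{\pm s}$ with real multiplicity $4$. It is a transvection of length $s$ when the minimum of the curvature is $-4$. This proves the assertion for $k\geq2$. For $k=1$ that metric has constant curvature $-4$, and rescaling to curvature $-1$ gives $t=2s$.

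(ii) Suppose $G=\Spin(6,1)$. Then $\bG=\Spin(q)$ for a quadratic form $q$ in seven variables over $F$. The even Clifford algebra $C_0(q)$ is central simple of degree $8$, and its canonical involution is of orthogonal type (\cite[\S8]{KMRT}). Its Brauer class has order at most $2$, and period equals index over a number field. Hence $C_0(q)\cong {\rm M}_4(D)$ for a quaternion algebra $D$. At $v_0$ this algebra is ${\rm M}_4(\HH)$, so $D$ is a division algebra.

An orthogonal involution of ${\rm M}_4(D)$ is adjoint to a non-degenerate skew-hermitian form $H$ on $V=D^4$ (\cite[\S4]{KMRT}), and $\Spin(q)$ preserves this form. Let $W$ be $V$ regarded as a $\Q$-vector space, with the non-degenerate alternating form $\tr_{F/\Q}\Trd H(v,w)$.

Again $G$ acts only on $V\otimes_{F,v_0}\R$. This space has real dimension $16$, and its complexification is the sum of two copies of the $8$-dimensional spin representation. On each copy, $a_t$ has the eigenvalues $e^{\pm t/2}$ with multiplicity $4$. Thus $\mu=1/2$ and $p=8$.
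\end{proof}

\subsection{Theta series}\label{sect:theta}
By choosing a symplectic basis we identify $W$ with $\Q^{2d}$. Note that $d\geq4$. Let $\fH_d$ be the Siegel upper half space. For a symmetric matrix $Z$ and a vector $a\in\R^d$, set
$$
Z[a]={}^ta\,Z\,a,\qquad e_Z(a)=\exp(\pi iZ[a]).
$$
Let $\cS(\Q^d)$ be the complex span of the characteristic functions of the cosets $a+\ell\Z^d$ with $a\in\Q^d$ and $\ell\in\N$. This space is stable under $\GL_d(\Q)$, and $\cS(\Q^{2d})=\cS(\Q^d)\otimes\cS(\Q^d)$. Each $\xi\in\cS(\Q^d)$ defines a tempered distribution and a theta constant:
$$
\Theta_\xi(f)=\sum_{a\in\Q^d}\xi(a)f(a),\qquad \theta_\xi(Z)=\Theta_\xi(e_Z)\quad(Z\in\fH_d).
$$

Let $\omega$ be the Weil representation of the metaplectic double cover $\Mp_{2d}(\R)$. It is unitary on $L^2(\R^d)$ and smooth on the Schwartz space. We need two standard facts (\cite{Igusa}, \cite{LV}).

\begin{itemize}
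\item[(W1)] If $\tilde s\in\Mp_{2d}(\R)$ lies over $s=\left[\begin{smallmatrix}s_1&s_2\\ s_3&s_4\end{smallmatrix}\right]\in\Sp_{2d}(\R)$, then
$$
\omega(\tilde s)e_Z=\det(s_3Z+s_4)^{-1/2}\,e_{sZ},\qquad sZ=(s_1Z+s_2)(s_3Z+s_4)^{-1},
$$
where the branch of the square root is determined by $\tilde s$.
\item[(W2)] For each $\xi$, the inverse image of $\Sp_{2d}(\Z)$ in $\Mp_{2d}(\R)$ has a subgroup of finite index whose elements $\tilde s$ satisfy $\Theta_\xi(\omega(\tilde s)e_Z)=\Theta_\xi(e_Z)$ for all $Z\in\fH_d$. In other words, $\theta_\xi$ is a modular form of weight $1/2$.
\end{itemize}

Since $G\times U$ is simply connected, the homomorphism $G\times U\to\Sp_{2d}(\R)$ of Lemma~\ref{lemSymp} lifts uniquely to $\Mp_{2d}(\R)$. We thereby regard $\omega$ as a representation of $G\times U$.

The Cartan involution of $G\times U$ with fixed group $K\times U$ extends to a Cartan involution of $\Sp_{2d}(\R)$ (\cite{Mostow}). Let $Z_0\in\fH_d$ be the corresponding point and put $f_0=e_{Z_0}/\|e_{Z_0}\|_{L^2}$. By (W1), the group $K\times U$ acts on $\C f_0$ by a character. It is connected and semisimple, so
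\begin{equation}\label{fixed}
\omega(\kappa)f_0=f_0\qquad(\kappa\in K\times U).
\end{equation}
Let $\Omega$ be the Casimir element of $G$, normalized so that it induces $\Delta$ on $X$.

\begin{lem}\label{lemCasimir}
We have $d\omega(\Omega)f_0=-\lambda_Xf_0$.
\end{lem}
\begin{proof}
The function $\varphi(g)=\langle\omega(g)f_0,f_0\rangle$ on $G$ is bi-$K$-invariant by \eqref{fixed}. We first compute it.

The generator of $a_t$ is anti-invariant under the Cartan involution at $Z_0$. After a conjugation in $\Mp_{2d}(\R)$, we may therefore suppose for this computation that $Z_0=i1_d$ and that $a_t$ is diagonal. Then $\omega(a_t)$ is a tensor product of unitary dilations in one variable, and
$$
\int_\R 2^{1/2}e^{s/2}e^{-\pi e^{2s}x^2}e^{-\pi x^2}\,dx=(\cosh s)^{-1/2}.
$$
By Lemma~\ref{lemSymp}, it follows that $\varphi(a_t)=(\cosh\mu t)^{-p/2}$.

Suppose $X=\bH^n_\R$, and put $b=n-2$ and $z=\tanh(t/2)$. Then $\varphi=(\cosh(t/2))^{-b}$ satisfies
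$$
\varphi'=-\tfrac b2z\,\varphi,\qquad \varphi''=\tfrac b4\{(b+1)z^2-1\}\varphi .
$$
Since $\coth t=(z+z^{-1})/2$, we get
$$
\Delta\varphi=\varphi''+(b+1)\coth t\;\varphi'=-\tfrac14b(b+2)\,\varphi .
$$
The number $b(b+2)/4$ is $2$ for $n=4$ and $6$ for $n=6$.

Suppose $X=\bH^k_\HH$, and put $z=\tanh t$. Then $\varphi=(\cosh t)^{-2}$ satisfies $\varphi'=-2z\varphi$ and $\varphi''=(6z^2-2)\varphi$. Hence
$$
\Delta\varphi=\varphi''+\{(4k-1)z^{-1}+3z\}\varphi'=-8k\,\varphi .
$$

In all cases $(\Omega+\lambda_X)\varphi=0$. Thus the vector $f_1=(d\omega(\Omega)+\lambda_X)f_0$ satisfies $\langle\omega(g)f_1,f_0\rangle=0$ for all $g\in G$, that is, it is orthogonal to $\omega(G)f_0$. It also belongs to the closed span of $\omega(G)f_0$, being obtained from $f_0$ by differentiation along $G$. Therefore $f_1=0$.
\end{proof}

By (W1) and \eqref{fixed}, there are real analytic maps $c:X\to\C^\times$ and $Z:X\to\fH_d$ such that
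\begin{equation}\label{cZ}
\omega(g)f_0=c(x)\,e_{Z(x)},\qquad x=gK .
\end{equation}
The map $Z$ is not constant, since otherwise $|\varphi|$ would be identically $1$. For $\xi\in\cS(\Q^d)$, define
\begin{equation}\label{uxi}
u_\xi(x)=\Theta_\xi(\omega(g)f_0)=c(x)\,\theta_\xi(Z(x)).
\end{equation}
Let $\cT$ be the real span of the real and imaginary parts of all the $u_\xi$.

\begin{prop}\label{propEigen}
Any finite subset of $\cT$ is contained in $E_{\lambda_X}(M)$ for some finite cover $M$ of $M_0$.
\end{prop}
\begin{proof}
The functional $\Theta_\xi$ is continuous on the Schwartz space. Hence Lemma~\ref{lemCasimir} gives $\Delta u_\xi=-\lambda_Xu_\xi$.

The stabilizer of $\Z^{2d}$ in $\bG(F)$ is an arithmetic group. By (W2), it has a subgroup $\Gamma_\xi$ of finite index such that $\Theta_\xi(\omega(\gamma)e_Z)=\Theta_\xi(e_Z)$ for all $\gamma\in\Gamma_\xi$ and $Z\in\fH_d$. Write $\gamma=(\gamma_0,\gamma_1)\in G\times U$. By \eqref{fixed},
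$$
\omega(\gamma_0g,1)f_0=\omega(\gamma_0g,\gamma_1)f_0=\omega(\gamma)\,\omega(g,1)f_0 .
$$
Applying $\Theta_\xi$ and using \eqref{cZ}, we obtain $u_\xi(\gamma_0x)=u_\xi(x)$. So $u_\xi$ is invariant under a subgroup of finite index in $\pi_1(M_0)$, and the same holds for its real and imaginary parts. It remains to intersect finitely many such subgroups.
\end{proof}

\subsection{The proof of Theorem~\ref{thmRelation}}\label{sect:rel}
For $\vartheta\in\R$, $Z,Z'\in\fH_d$ and $a,b\in\R^d$, set
$$
F_\vartheta(Z,Z';a,b)=e_Z(a\cos\vartheta+b\sin\vartheta)\;e_{Z'}(-a\sin\vartheta+b\cos\vartheta).
$$
Put $S=(Z+Z')/2$ and $T=(Z-Z')/2$. Expanding the two quadratic forms, we find
\begin{equation}\label{rotation}
F_\vartheta(Z,Z';a,b)=e_S(a)\,e_S(b)\exp\bigl(\pi i\,Q_{\vartheta,T}(a,b)\bigr),
\end{equation}
where
$$
Q_{\vartheta,T}(a,b)=(T[a]-T[b])\cos2\vartheta+2\,({}^ta\,T\,b)\sin2\vartheta .
$$
In particular,
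\begin{equation}\label{swap}
F_\vartheta(Z',Z;a,b)=F_{\vartheta+\pi/2}(Z,Z';a,b),\qquad F_{\vartheta+\pi}=F_\vartheta .
\end{equation}

Fix $r\geq0$. Choose $2r+2$ distinct angles $\vartheta_1,\dots,\vartheta_{2r+2}\in(0,\pi/2)$ whose sines and cosines are rational. The real trigonometric polynomials in $2\vartheta$ of degree at most $r$ form a space of dimension $2r+1$. Hence there are real numbers $w_j$, not all zero, such that
\begin{equation}\label{weights}
\sum_jw_j\,e^{2i\nu\vartheta_j}=0\qquad(\nu\in\Z,\ |\nu|\leq r).
\end{equation}
Define
$$
\Phi=\sum_jw_j\,(F_{\vartheta_j}+F_{\vartheta_j+\pi/2}),
$$
and for $\Xi\in\cS(\Q^{2d})$ define
$$
A_\Xi(x,y)=c(x)c(y)\sum_{a,b\in\Q^d}\Xi(a,b)\,\Phi(Z(x),Z(y);a,b),\qquad x,y\in X .
$$

\begin{lem}\label{lemVanish}
The function $A_\Xi$ is symmetric, and it is a finite linear combination of products $u_\xi(x)u_\eta(y)$. All its derivatives of order at most $r$ vanish on the diagonal.
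\end{lem}
\begin{proof}
The symmetry follows from \eqref{swap}.

Let $\vartheta$ be one of the angles $\vartheta_j$ or $\vartheta_j+\pi/2$. The rotation
$$
R_\vartheta(a,b)=(a\cos\vartheta+b\sin\vartheta,\ -a\sin\vartheta+b\cos\vartheta)
$$
belongs to $\GL_{2d}(\Q)$. Hence $\Xi\circ R_\vartheta^{-1}$ is a finite sum $\sum_i\xi_i\otimes\eta_i$ with $\xi_i,\eta_i\in\cS(\Q^d)$. By a change of the summation variables,
$$
\sum_{a,b}\Xi(a,b)F_\vartheta(Z,Z';a,b)=\sum_i\theta_{\xi_i}(Z)\,\theta_{\eta_i}(Z').
$$
Together with \eqref{uxi}, this proves the second assertion.

By \eqref{rotation}, the term of degree $l$ in the Taylor expansion of $F_\vartheta$ with respect to $T$ is
$$
\frac{(\pi i)^l}{l!}\,e_S(a)e_S(b)\,Q_{\vartheta,T}(a,b)^l .
$$
This is a trigonometric polynomial in $2\vartheta$ of degree at most $l$. The corresponding term of $F_{\vartheta+\pi/2}$ differs from it by the factor $(-1)^l$. By \eqref{weights}, the expansion of $\Phi$ has no terms of degree $l\leq r$.

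The series $\sum_{a,b}\Xi(a,b)\Phi(Z,Z';a,b)$ consists of holomorphic functions and converges locally uniformly on $\fH_d\times\fH_d$. It can thus be differentiated term by term, and all its derivatives of order at most $r$ vanish on $\{Z=Z'\}$. The last assertion follows by the chain rule.
\end{proof}

The map $\xi\mapsto u_\xi$ has a kernel, so a relation among theta constants could become trivial on $X$. The next lemma rules this out.

\begin{lem}\label{lemNonzero}
There exists $\Xi\in\cS(\Q^{2d})$ such that $A_\Xi$ is not identically zero.
\end{lem}
\begin{proof}
Since $Z$ is not constant, we can fix $x,y\in X$ with $T=(Z(x)-Z(y))/2\neq0$. Put $\Psi(a,b)=\Phi(Z(x),Z(y);a,b)$. This is a Schwartz function on $\R^{2d}$, and we claim that it is non-zero.

As $T$ is a non-zero symmetric matrix, the polynomials $T[a]-T[b]$ and ${}^ta\,T\,b$ are linearly independent over $\C$. The $4r+4$ angles $\vartheta_j$ and $\vartheta_j+\pi/2$ are distinct modulo $\pi$. Hence the corresponding quadratic forms $Q_{\vartheta,T}$ are distinct, and there is a point $(a_0,b_0)\in\R^{2d}$ at which they take distinct values $q_1,\dots,q_{4r+4}$. By \eqref{rotation}, the function
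$$
t\longmapsto\frac{\Psi(ta_0,tb_0)}{e_S(ta_0)\,e_S(tb_0)}
$$
is a linear combination of the functions $\exp(\pi iq_lt^2)$, whose coefficients are the $w_j$, each taken twice. These exponentials are linearly independent, which proves the claim.

By continuity, $\Psi(\mathbf a)\neq0$ for some $\mathbf a\in\Q^{2d}$. Let $\Xi_\ell$ be the characteristic function of $\mathbf a+\ell\Z^{2d}$. The rapid decay of $\Psi$ gives
$$
\lim_{\ell\to\infty}A_{\Xi_\ell}(x,y)=c(x)c(y)\Psi(\mathbf a)\neq0 .
$$
So we may take $\Xi=\Xi_\ell$ with $\ell$ large.
\end{proof}

Take $\Xi$ as in Lemma~\ref{lemNonzero}, and let $A$ be a non-zero function among the real and imaginary parts of $A_\Xi$. By Lemma~\ref{lemVanish}, it is a symmetric element of $\cT\otimes\cT$ whose derivatives of order at most $r$ vanish on the diagonal. Such a kernel therefore exists for every $r$.

A non-zero real analytic function on $X\times X$ cannot vanish to infinite order at a point. We can thus choose successively integers $r=r_1<r_2<\dots<r_{N+1}$ and symmetric kernels $A_1,\dots,A_N\in\cT\otimes\cT$ with the following property: on the diagonal, all the derivatives of $A_j$ of order at most $r_j$ vanish, but not all of those of order at most $r_{j+1}$. These kernels are linearly independent. By Proposition~\ref{propEigen}, they all belong to $\cR_r(M)$ for a single finite cover $M$ of $M_0$. This proves Theorem~\ref{thmRelation}. Since $N$ is arbitrary, it also shows that $\cT$ is infinite-dimensional. \qed

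\section{Proof of Theorem~\ref{thmAlgebraic}}\label{sect:alg}

Let $\cF_0$ be the field of meromorphic functions on $\fH_d$ invariant under $\Sp_{2d}(\Z)$. Since $d\geq2$, it is the field of Siegel modular functions, of transcendence degree $d(d+1)/2$. Let $\cF$ be the field generated by the elements of $\cF_0$ and all their partial derivatives. Bertrand and Zudilin \cite{BZ} proved that $\cF$ has finite transcendence degree over $\C$, namely $2d^2+d$.

\begin{lem}\label{lemB}
The $\C$-algebra $\cB$ generated by the coordinates $Z_{ij}$ and by all partial derivatives, of any order $\geq 0$, of all the $\theta_\xi$ has finite transcendence degree.
\end{lem}
\begin{proof}
Let $J\in\cF$ be the Jacobian, with respect to $(Z_{ij})_{i\leq j}$, of a transcendence basis of $\cF_0$. It is a non-zero meromorphic modular form of weight $d+1$. By (W1) and (W2), the function $\theta_\xi^{2d+2}/J$ is invariant under a subgroup of finite index in $\Sp_{2d}(\Z)$. It is therefore algebraic over $\cF_0$, and so $\theta_\xi$ is algebraic over $\cF$. The meromorphic functions algebraic over $\cF$ form a field stable under differentiation. Hence $\cB$ is algebraic over the field generated by $\cF$ and the $Z_{ij}$.
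\end{proof}

Let $Y$ be an element of the Lie algebra of $G$, regarded as a Killing field of $X$. By (W1) and \eqref{cZ}, if $g\in G$ has the image $s\in\Sp_{2d}(\R)$, then
$$
Z(gx)=sZ(x),\qquad c(gx)=\det(s_3Z(x)+s_4)^{-1/2}c(x).
$$
Take $g=\exp(tY)$ and differentiate at $t=0$. We see that the entries of $YZ$, as well as $Yc/c$, are polynomials in the entries of $Z$. Consequently the space
$$
\{c\cdot(f\circ Z)\mid f\in\cB\}
$$
is stable under all Killing fields. It contains every $u_\xi$ by \eqref{uxi}.

It follows that $\cA$ is contained in the algebra generated by $c$, the functions $f\circ Z$ with $f\in\cB$, and their complex conjugates. This is a subalgebra of the integral domain of real analytic functions on $X$. Every polynomial relation in $\cB$ persists after composition with $Z$. Hence $\tau\leq2+2\operatorname{trdeg}_\C\cB$, which is finite by Lemma~\ref{lemB}.

Finally, every geodesic has the form $t\mapsto\exp(tY)x$. A polynomial relation among $u,Yu,\dots,Y^\tau u$ restricts on it to the required differential equation. \qed

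\section{Failure of transversality}\label{sect:Arnold}

We now deduce Theorem~\ref{thmArnold}. We need only the elementary direction of Theorem~\ref{thmBesson}, with a count of dimensions.

\begin{lem}\label{lemCorank}
Let $M$ be a closed quotient of $X$ on which $\lambda_X$ is an eigenvalue. Then the corank of $\lambda_X$ is at least $\dim\cR_2(M)$.
\end{lem}
\begin{proof}
Let $\{u_i\}$ be an orthonormal basis of $E=E_{\lambda_X}(M)$, and let $A(x,y)=\sum a_{ij}u_i(x)u_j(y)$ belong to $\cR_2(M)$. Restricting $A$ and its mixed derivative $d_xd_yA$ to the diagonal, we get
$$
\sum_{i,j}a_{ij}\,u_iu_j=0,\qquad\sum_{i,j}a_{ij}\,du_i\otimes du_j=0 .
$$
By \eqref{variation}, these identities imply $\sum_{i,j}a_{ij}B_h(u_i,u_j)=0$ for every $h$. The space $\Sym^2E$ is dual to the space of symmetric bilinear forms on $E$, and we have shown that $\cR_2(M)$ annihilates the image of $h\mapsto B_h$.
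\end{proof}

\noindent
{\it Proof of Theorem~\ref{thmArnold}.}
Take $M$ as in Theorem~\ref{thmRelation} with $r=2$. Then $E_{\lambda_X}(M)\neq0$, and the corank of $\lambda_X$ is at least $N$ by Lemma~\ref{lemCorank}.

Suppose $X=\bH^k_\HH$ with $k\geq2$. By Kostant's classification \cite{Kostant}, the Laplace eigenvalue of a non-trivial irreducible unitary spherical representation of $\Sp(k,1)$ is $(2k+1)^2-s^2$, where $s\in i\R$ or $0\leq s\leq2k-1$. Every positive eigenvalue of $M$ arises from such a representation, so it is at least $(2k+1)^2-(2k-1)^2=8k$. Hence $\lambda_X=8k$ is the first positive eigenvalue. \qed

\medskip
\noindent
{\bf Remark.} Integrating $\sum a_{ij}u_iu_j=0$ over $M$ gives $\sum_ia_{ii}=0$. So $\cR_2(M)$ also annihilates the $L^2$ inner product. Theorem~\ref{thmArnold} therefore remains true if the hypothesis is formulated as surjectivity of $h\mapsto B_h$ modulo scalar forms.

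\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{Modes and quasimodes}, Funct. Anal. Appl. \textbf{6} (1972), 94--101.

\bibitem{BZ} D. Bertrand and W. Zudilin, \emph{On the transcendence degree of the differential field generated by Siegel modular forms}, J. Reine Angew. Math. \textbf{554} (2003), 47--68.

\bibitem{Besson} G. Besson, \emph{Propri\'et\'es g\'en\'eriques des fonctions propres et multiplicit\'e}, Comment. Math. Helv. \textbf{64} (1989), 542--588.

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BLS} M. Burger, J.-S. Li and P. Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. \textbf{26} (1992), 253--257.

\bibitem{CdV87} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

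\bibitem{CdV88} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. \textbf{63} (1988), 184--193.

\bibitem{Corlette} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. \textbf{135} (1992), 165--182.

\bibitem{FH} E. Freitag and C. F. Hermann, \emph{Some modular varieties of low dimension}, Adv. Math. \textbf{152} (2000), 203--287.

\bibitem{FHL} O. F\"urst, E.-M. Hekkelman and M. Leimbach, \emph{Generic properties of the Laplace spectrum and eigenfunctions}, arXiv:2610.40859.

\bibitem{GK} J. Greilhuber and W. Kepplinger, \emph{On Arnold's transversality conjecture for the Laplace--Beltrami operator}, arXiv:2312.16939.

\bibitem{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

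\bibitem{Igusa} J. Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{Kazhdan} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Kostant} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. \textbf{428} (1992), 177--217.

\bibitem{LV} G. Lion and M. Vergne, \emph{The Weil representation, Maslov index and theta series}, Birkh\"auser, 1980.

\bibitem{Mostow} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

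\bibitem{Mumford} D. Mumford, \emph{Tata lectures on theta I}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
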